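\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\p}{\partial}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\HH}{{\mathsf{HH}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
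\title[The Frobenius property of Hochschild cohomology]{The Frobenius property of Hochschild cohomology for polynomials with arbitrary finite symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset\GL(N,\CC)$ be a finite group. We find a condition on the reflections and centralizers of $G$ that is necessary and sufficient for the Hochschild cohomology of $G$--equivariant matrix factorizations of $f$ to be a Frobenius algebra for every invariant polynomial $f$ with isolated critical points. If the condition fails, then the algebra is not Frobenius for any $f$ of high enough order. For groups without reflections of order greater than two the condition is $\det g=\pm1$. We list the irreducible reflection groups satisfying it. For Fermat type polynomials of large degree we obtain a criterion uniform in $G$, which gives the exact form and a converse of a theorem of Basalaev and Ionov.
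\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Landau--Ginzburg orbifold is a pair $(f,G)$ of a polynomial $f\in\CC[\bx]=\CC[x_1,\dots,x_N]$ with isolated critical points and a finite group $G\subset\GL(N,\CC)$ preserving it. Its B--model algebra is
\[
 \HH^*(f,G):=\HH^*(\CC[\bx]\rtimes G,f),
\]
which is also the Hochschild cohomology of the category of $G$--equivariant matrix factorizations of $f$ (see \cite{S20}). Mirror symmetry requires this algebra to be Frobenius. For trivial $G$ the Grothendieck residue provides the pairing. In this paper we determine for which groups a pairing exists.

\subsection*{Diagonal groups}
Frobenius algebras were attached to pairs with diagonal $G$ in \cite{K03,BTW16}. Shklyarov \cite{S20} computed the $\cup$--product of $\HH^*(f,G)$ for such groups. For invertible polynomials, Hochschild cohomology was related to the earlier constructions and their pairings in \cite{BT,HLL}.

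\subsection*{Non-abelian groups}
The closest earlier work is that of Basalaev and Ionov \cite{BI}. They consider $f=x_1^n+\dots+x_N^n$ and a subgroup $G$ of $G_f=S_N\ltimes G_f^d$, where $G_f^d$ consists of the diagonal matrices whose entries are $n$--th roots of unity. Let $G^d$ and $G^s$ be the subgroups of diagonal and of permutation matrices in $G$. The main theorem of \cite{BI} asserts that $\HH^*(f,G)$ is a $\ZZ/2\ZZ$--commutative Frobenius algebra if $G^d\subseteq\SL(N,\CC)$. Its proof checks the invariance of the pairing under permutations and under diagonal matrices of determinant one, so it applies to the subgroups of $S_N\ltimes(G_f^d\cap\SL(N,\CC))$. Section~\ref{ex1} shows that the condition on $G^d$ alone is not enough.

The question of what is \emph{necessary} is not considered in these papers. It does not reduce to the study of the residue pairing, which can vanish identically on an algebra that is nevertheless Frobenius. The model for an answer is the theorem of Watanabe \cite{W}: for $G$ without reflections, $\CC[\bx]^G$ is Gorenstein if and only if $G\subset\SL(N,\CC)$.

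\subsection*{In this paper}
For a reflecting hyperplane $H=\{\alpha_H=0\}$ of $G$, let $e_H$ be the order of its pointwise stabilizer, and set
\[
 \delta_G:=\prod_H\alpha_H^{\,e_H-2}.
\]
In Section~\ref{section: W} we state a finite group--theoretic condition (W). It says that $\delta_G$ transforms like a Hessian and does not vanish too much on certain fixed loci. Let $\fn\subset\CC[\bx]^G$ be the ideal of invariants vanishing at the origin. Our main result, Theorem~\ref{theorem: main}, contains the following statement.

\begin{theorem*}
Let $G\subset\GL(N,\CC)$ be any finite group. If $G$ satisfies {\rm(W)}, then $\HH^*(f,G)$ is a Frobenius algebra for every $f$, with the pairing $\Res(\delta_G\,a\cup b)$. Otherwise $\HH^*(f,G)$ is not a Frobenius algebra for any $f\in\fn^2$.

If $G$ has no reflections of order greater than two, then {\rm(W)} holds if and only if $\det g=\pm1$ for all $g\in G$.
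\end{theorem*}

The ideal $\fn^2$ contains all invariants of order greater than $|G|$. The negative statement also holds for homogeneous $f$ whose degree is large compared with $N$ and with the order of the image of $G$ in $\mathrm{PGL}(N,\CC)$. This allows $G$ to contain the grading element. We prove three further results.

\begin{itemize}
\item For any $f\in\fn$ whose only critical point is the origin, the Frobenius property depends only on the class of $f$ in $\fn/\fn^2$. It is a Zariski open condition on this class (Theorem~\ref{theorem: cotangent}).
\item We decide (W) for all irreducible complex reflection groups (Theorem~\ref{theorem: reflection}). For every $N\ge2$ this gives irreducible groups of symmetries of Fermat type polynomials whose Hochschild cohomology is Frobenius, while $\det|_{G^d}$ has arbitrarily large order.
\item For Fermat type polynomials there is a threshold $n_0(N)$, independent of $G$, with the following property. Let $n\ge n_0(N)$, and let either $G^d\subseteq\SL(N,\CC)$, or $G=G^s\ltimes G^d$ with no reflections in $G^d$. Then $\HH^*(f,G)$ is Frobenius if and only if $\det=\pm1$ on $G$ (Theorem~\ref{theorem: Fermat}).
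\end{itemize}

One might hope that (W) is necessary for every single $f$. This is false, even for Fermat type polynomials of arbitrarily large degree and groups without reflections (Section~\ref{section: examples}). The exceptional pairs are described by the rank condition in the proof of Theorem~\ref{theorem: cotangent}. We do not list them, and we do not estimate $n_0(N)$.

Section~\ref{section: notations} introduces (W) and translates it into invariant theory. In Section~\ref{section: phase space} we describe the sectors and the dual module of $\HH^*(f,G)$. Section~\ref{section: products} shows how the $\cup$--product depends on $f$, and the criterion is derived in Section~\ref{section: criterion}. The last three sections treat reflection groups, Fermat type polynomials and examples.

\section{Preliminary notations}\label{section: notations}

Let $V=\CC^N$, $R=\CC[\bx]$, and let $G\subset\GL(V)$ be finite. It acts on $R$ by $g(\phi)=\phi\circ g^{-1}$. The letter $f$ always denotes an element of $R^G$ with finitely many critical points, and $\Jac(f)=R/(\p_1f,\dots,\p_Nf)$.

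For $g\in G$ let $Z(g)$ be its centralizer, $\Fix(g)$ its fixed subspace, $d_g$ the codimension of $\Fix(g)$ and $f^g=f|_{\Fix(g)}$. At a point of $\Fix(g)$ the covector $df$ is $g$--invariant, so it vanishes on the complement $(1-g)V$. Hence the Jacobian ideal of $f$ restricts onto that of $f^g$, and $\Jac(f^g)$ is finite--dimensional. We fix a generator $\xi_g$ of the line $\det(V/\Fix(g))$.

Put
\[
 \chi(g):=\det(g)^2 .
\]
If a group $Z$ acts on $M$ and $\psi$ is a character of $Z$, then $M^{Z,\psi}$ is the subspace on which $Z$ acts by $\psi$. We shorten $M^{G,\chi}$ to $M^\chi$.

A finite--dimensional algebra is called \emph{Frobenius} if it has a non--degenerate bilinear form with $\eta(ab,c)=\eta(a,bc)$. Equivalently, its linear dual is a cyclic left module. No symmetry of $\eta$ is assumed in our negative results. The forms in our positive results are even and $\ZZ/2\ZZ$--symmetric.

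\subsection{Condition (W)}\label{section: W}
A \emph{reflection} is an element with $d_g=1$, and its fixed hyperplane is a \emph{mirror}. The pointwise stabilizer of a mirror $H$ is cyclic of order $e_H\ge2$.

Call $g\in G$ \emph{visible} if every element of $Z(g)$ acting trivially on $\Fix(g)$ has determinant one. This is the familiar condition for $g$ to contribute to the Hochschild cohomology of $R\rtimes G$ (cf.\ \cite{SW}).

Let $g$ be visible and let $L$ be a linear hyperplane in $\Fix(g)$. Denote by $Z(g,L)$ the subgroup of $Z(g)$ acting trivially on $L$. It acts on $\Fix(g)/L$ by a character $\lambda$, whose order we call $e(g,L)$. The kernel of $\lambda$ acts trivially on $\Fix(g)$. Therefore
\[
 \det|_{Z(g,L)}=\lambda^{c(g,L)}\quad\text{for a unique integer } 1\le c(g,L)\le e(g,L).
\]
We say that $G$ satisfies (W) if the following three conditions hold.
\begin{description}
\item[(W1)] $\delta_G\in R^\chi$.
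\item[(W2)] No mirror with $e_H>2$ contains the fixed locus of a visible element.
\item[(W3)] For every visible $g$ and every linear hyperplane $L\subset\Fix(g)$,
\[
 c(g,L)+\sum_{H\supseteq L}(e_H-2)\le e(g,L),
\]
where the sum runs over the mirrors of $G$.
\end{description}
The last inequality is automatic unless $L$ lies in a mirror with $e_H>2$. So, given (W2), only finitely many $L$ matter. If there are no such mirrors, then $\delta_G=1$ and (W) just says that $\chi=1$. For $g=\id$ the requirements of (W2) and (W3) always hold.

\subsection{Semi--invariants}
Consider the graded $R^G$--modules
\[
 M_g:=\big(\CC[\Fix(g)]\,\xi_g\big)^{Z(g)},\qquad
 M'_g:=\big(\CC[\Fix(g)]\,\xi_g\big)^{Z(g),\chi}.
\]

\begin{proposition}\label{prop: W}
The group $G$ satisfies {\rm(W)} if and only if there is $\delta\in R^\chi$ such that $M'_g=\delta M_g$ for all $g\in G$. In this case $\delta$ is proportional to $\delta_G$.
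\end{proposition}

We need a standard fact about relative invariants (cf.\ \cite{St,Re}).

\begin{lemma}\label{lemma: gcd}
Let $\Gamma\subset\GL(U)$ be finite and let $\psi$ be a character of $\Gamma$. For a linear hyperplane $L=\{\alpha_L=0\}$, let $a_L\ge0$ be the least integer such that the pointwise stabilizer $\Gamma_L$ acts on $\alpha_L^{a_L}$ by $\psi$. Then $\CC[U]^{\Gamma,\psi}\ne0$. Its nonzero elements vanish along $L$ to orders congruent to $a_L$ modulo $|\Gamma_L|$, and their greatest common divisor is $\prod_L\alpha_L^{a_L}$.
\end{lemma}
\begin{proof}
The case $U=0$ is trivial. Otherwise complete $\alpha_L$ to a coordinate system by $\Gamma_L$--invariant linear forms. Expansion in the powers of $\alpha_L$ gives the congruence and the divisibility by $\alpha_L^{a_L}$.

Let $Y\subset U$ be an irreducible hypersurface and $y$ a general point of it. The stabilizer $\Gamma_y$ fixes $Y$ pointwise. Put $\phi_0=\alpha_Y^{a_Y}$ if $Y$ is a linear hyperplane. Otherwise $\Gamma_y$ is trivial and we put $\phi_0=1$. Choose a polynomial $\phi$ whose $|\Gamma|$--jet is that of $\phi_0$ at $y$ and is zero at the other points of $\Gamma y$. The semi--invariant $\sum_h\psi(h)^{-1}h(\phi)$ has the same jet at $y$ as $|\Gamma_y|\phi_0$. So it is nonzero, and its order along $Y$ is at most that of $\phi_0$.
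\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: W}]
An element of $Z(g)$ that is trivial on $\Fix(g)$ acts on $\CC[\Fix(g)]\xi_g$ by its determinant. Thus $M_g=M'_g=0$ if $g$ is not visible. If $g$ is visible, both are modules of semi--invariants of the image of $Z(g)$ in $\GL(\Fix(g))$, and both are nonzero by the lemma.

Suppose that $\delta$ exists. Then $R^\chi=\delta R^G$, so $\delta$ is the greatest common divisor of $R^\chi$. By the lemma this is $\delta_G$, which gives (W1). Condition (W2) follows from $M'_g\neq0$.

It remains to assume (W1) and (W2) and to show, for a visible $g$, that $M'_g=\delta_GM_g$ is equivalent to the inequalities (W3) for $g$. The restriction of $\delta_G$ to $\Fix(g)$ is a nonzero semi--invariant of $Z(g)$ with character $\chi$. So the equality holds if and only if this restriction divides every element of $M'_g$. The restriction is a product of linear forms, and its order along $L$ is $m_L=\sum_{H\supseteq L}(e_H-2)$.

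Write $c=c(g,L)$ and $e=e(g,L)$. The group $Z(g,L)$ acts on $\alpha_L$ by $\lambda^{-1}$ and on $\xi_g$ by $\lambda^{c-1}$. Hence the least order along $L$ in $M_g$ is $c-1$. Since $\delta_GM_g\subseteq M'_g$, the least order in $M'_g$ is the remainder of $c-1+m_L$ modulo $e$. This remainder is at least $m_L$ exactly when $c-1+m_L<e$.
\end{proof}

\section{The phase space}\label{section: phase space}

We regard $R$--bimodules as modules over $R^e=\CC[\bx,\by]$ and put $\widetilde f=f(\bx)-f(\by)$. The summand $Rg$ of $R\rtimes G$ is the ring of functions on the graph $\by=g^{-1}\bx$, so it is killed by $\widetilde f$. Set
\[
 \A:=\bigoplus_{g\in G}\A_g,\qquad \A_g:=\HH^*(R,f;Rg).
\]
We use the following facts from \cite[Section 2]{S20}, where they are established for an arbitrary finite group. The $\cup$--product makes $\A$ a $G$--graded algebra, on which $G$ acts by automorphisms with $h(\A_g)=\A_{hgh^{-1}}$. There is an algebra isomorphism
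\[
 \HH^*(f,G)\cong\A^G,
\]
and this algebra is $\ZZ/2\ZZ$--commutative.

\subsection{Resolutions}\label{section: resolutions}
Let $M$ be an $R^e$--module killed by $\widetilde f$. A \emph{curved resolution} of $M$ is a free resolution $(P,d_0)$ of $M$, placed in degrees $\le0$, together with a map $d_1$ of degree $-1$ such that $(d_0+d_1)^2=\widetilde f$. For two curved resolutions let $\cHom(P,Q)$ consist of the formal sums $\sum_{i\le i_0}\alpha_i$ of $R^e$--linear maps of degree $i$. It is a $\ZZ/2\ZZ$--graded complex under the commutator with $d_0+d_1$. We define $\cHom(P,M)$ in the same way, with $M$ in degree zero.

If $Q$ resolves $M$, then $\cHom(P,Q)\to\cHom(P,M)$ is surjective and its kernel is acyclic for $d_0$. Removing top components one after another, we see that the kernel is acyclic for $d_0+d_1$. So this map is a quasi--isomorphism, and a cocycle can be lifted without raising its top degree. It follows that two curved resolutions of the same module are canonically homotopy equivalent, by maps whose top components are the usual comparison maps.

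By definition $\A_g$ is the cohomology of $\cHom(P,Rg)$, where $P$ is the bar resolution of $R$ and $d_1$ inserts $f$. The twist $Ph=P\otimes_RRh$ is a curved resolution of $Rh$. The deconcatenation $\Delta\colon P\to P\otimes_RP$ commutes with both differentials. So a cocycle $b\colon P\to Rh$ has the closed lift $\widetilde b=(1\otimes b)\Delta\colon P\to Ph$, and
\begin{equation}\label{eq: cup}
 a\cup b=(a\otimes1_{Rh})\circ\widetilde b .
\end{equation}
In cohomology this formula does not depend on the lift, so it is valid for any curved resolution of $R$. It shows that $\cup$ is $R$--bilinear.

We shall use the Koszul resolution $K=R^e\otimes\Lambda(\theta_1,\dots,\theta_N)$ with
\[
 d_0=\sum_i(x_i-y_i)\p_{\theta_i},\qquad d_1=\sum_i\nabla_i\,\theta_i .
\]
Here $\nabla_i\in R^e$ are any polynomials with $\sum_i(x_i-y_i)\nabla_i=\widetilde f$. Differentiating this equality gives $\nabla_i(\bx,\bx)=\p_if$.

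\subsection{Sectors}
The next statement is well known (see \cite{S20} and the references there). We include a proof because we need the explicit form of the isomorphism. Identify $\cHom(K,Rg)$ with $R\otimes\Lambda V$. Let $\mathrm{ev}$ be the map that takes the component in $R\otimes\Lambda^{d_g}V$ and projects it to $\Jac(f^g)\otimes\det(V/\Fix(g))$.

\begin{proposition}\label{prop: sectors}
The map $\mathrm{ev}$ induces an $R$--linear isomorphism $\A_g\cong\Jac(f^g)\xi_g$ that does not depend on the $\nabla_i$. Under these isomorphisms the action of $G$ on $\A$ is the one induced by its action on $V$.
\end{proposition}
\begin{proof}
Up to signs, $d_0$ acts on $R\otimes\Lambda V$ by exterior multiplication by $\bx-g^{-1}\bx$, and $d_1$ acts by contraction with $\nabla(\bx,g^{-1}\bx)$. Write $V=U\oplus(1-g)V$ with $U=\Fix(g)$. Restrict the coefficients to $U$ and keep only the top exterior power of $(1-g)V$. This is a quasi--isomorphism from $(R\otimes\Lambda V,d_0)$ to $\CC[U]\otimes\Lambda U\cdot\xi_g$ with zero differential. In particular,
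\begin{equation}\label{eq: Ext}
 \Ext^i_{R^e}(R,Rg)=0\ \text{ for } i<d_g,\qquad \Ext^{d_g}_{R^e}(R,Rg)=\CC[U]\xi_g .
\end{equation}
The same map takes $d_1$ to the contraction with $df^g$. The cohomology of the latter is $\Jac(f^g)\xi_g$, concentrated in degree $d_g$. Our complexes are bounded, so $\mathrm{ev}$ induces an isomorphism, and every class has a representative with components of degrees at most $d_g$.

On such a representative $\mathrm{ev}$ is determined by the class of the top component in $\Ext^{d_g}$. This description makes sense for any curved resolution, including the bar resolution. The action of $G$ on the groups \eqref{eq: Ext} can be computed with the equivariant resolution $(K,d_0)$, so it is the natural one.
\end{proof}

Projection to the sectors of a set $\mathcal C$ of representatives of the conjugacy classes now gives
\begin{equation}\label{eq: classes}
 \A^G\cong\bigoplus_{g\in\mathcal C}\big(\Jac(f^g)\xi_g\big)^{Z(g)},\qquad
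 \A^\chi\cong\bigoplus_{g\in\mathcal C}\big(\Jac(f^g)\xi_g\big)^{Z(g),\chi}.
\end{equation}
The summands are quotients of $M_g$ and $M'_g$ respectively.

Suppose that $f$ is homogeneous of degree $n$. Give a Hochschild $i$--cochain of polynomial degree $j$ the weight $j+in/2$. Both differentials have weight $n/2$, and $\cup$ has weight zero. So $\A$ is a graded algebra with
\begin{equation}\label{eq: grading}
 \deg x_i=1,\qquad \deg\xi_g=d_g(n-2)/2 .
\end{equation}

\subsection{Pairing}
Let $\Res\colon\Jac(f)\to\CC$ be the sum of the Grothendieck residues of $\phi\,d\bx/(\p_1f,\dots,\p_Nf)$ over the critical points. Extend it to $\A$ by zero on the other sectors. The transformation law for residues gives $\Res(h(a))=\chi(h)\Res(a)$.

\begin{proposition}\label{prop: duality}
The form $\Res(a\cup b)$ is non--degenerate on $\A$. It identifies the left $\A^G$--module $\A^\chi$ with the linear dual of $\A^G$. In particular, $\HH^*(f,G)$ is Frobenius if and only if $\A^\chi$ is a cyclic $\A^G$--module.
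\end{proposition}
\begin{proof}
We use Auslander's duality in the following form (see \cite{Mu,DM}). Let $X$ be a finite rank matrix factorization of a power series in an even number of variables with an isolated critical point. Then there is a functional $\tau_X$ on $\Hom(X,X)$ such that, for every finite rank factorization $Y$, the pairing $\tau_X(\beta\circ\alpha)$ between $\Hom(Y,X)$ and $\Hom(X,Y)$ is perfect. Morphisms are taken up to homotopy.

By Section~\ref{section: resolutions} we have $\A_g=H^*\cHom(K,Kg)$. Twisting identifies $\A_{g^{-1}}$ with $H^*\cHom(Kg,K)$, and the product $\A_{g^{-1}}\otimes\A_g\to\A_\id$ with composition. These modules have finite length. They are supported at points $(v,v)$ with $v$ critical for $f$, which are isolated critical points of $\widetilde f$. Complete at each of these points and take $X=K$, with $Y$ equal to $Kg$ or to its shift. We obtain one functional $\tau$ on $\Jac(f)$ such that $\tau(a\cup b)$ is perfect on $\A_{g^{-1}}\times\A_g$ for all $g$.

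The case $g=\id$ shows that $\tau$ generates the dual module of $\Jac(f)$. So does $\Res$, by local duality. They therefore differ by a unit of $\Jac(f)$, which proves the first claim. Since the form transforms by $\chi$, it pairs $\A^G$ perfectly with $\A^\chi$.
\end{proof}

For $\chi=1$ the Frobenius property is thus a direct consequence of Auslander's duality, and we claim no novelty for this case. The rest of the paper deals with $\chi\ne1$.

\section{Products in the twisted sectors}\label{section: products}

We do not need the values of the structure constants, only the way they depend on $f$. Fix a minimal system $p=(p_1,\dots,p_\ell)$ of homogeneous generators of $R^G$. Their classes form a basis of $\fn/\fn^2$. Put $d_{g,h}=(d_g+d_h-d_{gh})/2\ge0$.

\begin{proposition}\label{prop: chain rule}
There are polynomials $\Sigma_{g,h}\in R[s_1,\dots,s_\ell]$, independent of $f$, such that for every $f=F(p_1,\dots,p_\ell)$ with isolated critical points
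\[
 \xi_g\cup\xi_h=\Sigma_{g,h}\big(\bx;\p_1F(p),\dots,\p_\ell F(p)\big)\,\xi_{gh}.
\]
The polynomial $\Sigma_{g,h}$ is homogeneous of degree $d_{g,h}$ in $s$, and it is zero if $d_{g,h}\notin\ZZ$.
\end{proposition}

The exponent $d_{g,h}$ appears in \cite{S20}, where it governs the rescaling $f\mapsto tf$. Treating the coefficients $s_k$ as variables is the device of Shamash and Eisenbud for complete intersections \cite{E}.

\begin{proof}
Choose $\nabla_i^k\in R^e$ with $\sum_i(x_i-y_i)\nabla_i^k=p_k(\bx)-p_k(\by)$. On $K[s]$ put $d_1=\sum_{i,k}s_k\nabla_i^k\theta_i$. Then
\[
 (d_0+d_1)^2=\sum_ks_k\big(p_k(\bx)-p_k(\by)\big)
\]
on $K[s]$ and on all its twists $Kg[s]$, because the $p_k$ are invariant. Hence the operators $D_0=[d_0,\cdot]$ and $D_1=[d_1,\cdot]$ on $\cHom(K,Kg)[s]$ anticommute and square to zero.

Let $\alpha_{g,0}\colon K\to Kg$ be a $D_0$--cocycle of degree $d_g$ representing $\xi_g$ in \eqref{eq: Ext}. We construct maps $\alpha_{g,j}$ of degree $d_g-2j$, homogeneous of degree $j$ in $s$, such that
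\[
 D_0\alpha_{g,j+1}=-D_1\alpha_{g,j}.
\]
By induction the right hand side is a $D_0$--cocycle. Its degree is less than $d_g$, so it is exact by \eqref{eq: Ext}. The process stops because $K$ is bounded, and $\alpha_g=\sum_j\alpha_{g,j}$ is closed for $D_0+D_1$.

Compose $(\alpha_g\otimes1_{Rh})\circ\alpha_h$ with the augmentation $Kgh\to Rgh$. Take the component of degree $d_{gh}$, project it to $R[s]\xi_{gh}$ and call the coefficient $\Sigma_{g,h}$. Only the pairs $\alpha_{g,i},\alpha_{h,j}$ with $i+j=d_{g,h}$ contribute. This gives the homogeneity.

Now write $F(u)-F(v)=\sum_kF_k(u,v)(u_k-v_k)$ and substitute $s_k=F_k(p(\bx),p(\by))$. These polynomials are invariant in $\bx$ and in $\by$ separately, so the substitution commutes with twisting. It turns $K[s]$ into a curved resolution for $f$, and $\alpha_g$ into a cocycle representing $\xi_g\in\A_g$. On the graph of $gh$ we have $s_k=F_k(p,p)=\p_kF(p)$. The formula follows from \eqref{eq: cup} and Proposition~\ref{prop: sectors}.
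\end{proof}

\section{The criterion}\label{section: criterion}

\begin{theorem}\label{theorem: main}
Let $G\subset\GL(N,\CC)$ be a finite group, and let $q$ be the order of its image in $\mathrm{PGL}(N,\CC)$. The following are equivalent.
\begin{description}
\item[(1)] $G$ satisfies {\rm(W)}.
\item[(2)] $\HH^*(f,G)$ is a Frobenius algebra for every invariant $f$ with isolated critical points.
\item[(3)] $\HH^*(f,G)$ is a Frobenius algebra for some such $f$ lying in $\fn^2$.
\item[(4)] $\HH^*(f,G)$ is a Frobenius algebra for some such $f$ that is homogeneous of degree $n>2q(q+N)$.
\end{description}
In this case $\eta(a,b)=\Res(\delta_G\,a\cup b)$ is a non--degenerate $\ZZ/2\ZZ$--symmetric Frobenius form on $\HH^*(f,G)$ for every $f$.
\end{theorem}
\begin{proof}
{\bf (1)$\Rightarrow$(2).} Proposition~\ref{prop: W} and \eqref{eq: classes} give $\A^\chi=\delta_G\A^G$. By Proposition~\ref{prop: duality} the form $\eta$ is non--degenerate. It is $\ZZ/2\ZZ$--symmetric because $\A^G$ is $\ZZ/2\ZZ$--commutative.

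{\bf (2)$\Rightarrow$(4).} Let $\alpha$ run over the linear forms. The invariants $\prod_{g}g(\alpha)^k$ have no common zero in $\PP(V)$. By Bertini's theorem there is an invariant form of degree $k|G|$ with an isolated critical point, for every $k\ge2$.

{\bf (4)$\Rightarrow$(3).} The scalars in $G$ form a group of order $s=|G|/q$, and $s$ divides $n$. If $N=1$, then $G$ satisfies (W), since $\delta_G\in R^\chi$ and only the identity is visible. Then (2) applied to $x_1^{2s}$ gives (3). If $s\le2(q+N)$, then $n>|G|$, and $f\in\fn^2$ by Noether's degree bound. We show that in the remaining case $N\ge2$, $s>2(q+N)$ the algebra is not Frobenius.

By \eqref{eq: grading}, the twisted sectors together with the elements of degree at least $n-2$ span an ideal of $\A$. The quotient is $\overline R=R/(x_1,\dots,x_N)^{n-2}$. So it suffices to show that $\overline R^{\,\chi}$ is not cyclic over $\overline R^{\,G}$. The action of the scalars forces all degrees in $R^\chi$ to be congruent to $-2N$ modulo $s$. The lowest possible degree is thus $d=s-2N$, and $2q<d<n-2$.

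Take two distinct orbits of cardinality $q$ in $\PP(V)$, with representatives $v_1,v_2$. As $d\ge2q-1$, there is a form $\phi_i$ of degree $d$ that is nonzero at $v_i$ and vanishes at the other $2q-1$ points. The sum $\sum_h\chi(h)^{-1}h(\phi_i)$ takes the value $s\phi_i(v_i)$ at $v_i$ and vanishes on the other orbit. So the lowest component of $\overline R^{\,\chi}$ has dimension at least two, and this module is not cyclic.

{\bf (3)$\Rightarrow$(1).} For $f\in\fn^2$ we have $\p_if\in\fn R$ and $\p_kF(p)\in\fn$. Therefore
\[
 \overline\A:=\A/\fn\A=\bigoplus_{g}\big(\CC[\Fix(g)]/\fn\,\CC[\Fix(g)]\big)\,\xi_g .
\]
By Proposition~\ref{prop: chain rule}, the product $\xi_g\cup\xi_h$ vanishes in $\overline\A$ unless $d_{gh}=d_g+d_h$. So $\overline\A$ is a graded algebra if the whole $g$--sector is placed in degree $d_g$.

The degree zero part of $\overline\A^{\,G}$ is $\CC$. The degree zero part of $\overline\A^{\,\chi}$ is $R^\chi/\fn R^\chi$, which is nonzero by Lemma~\ref{lemma: gcd}. By Proposition~\ref{prop: duality} the module $\overline\A^{\,\chi}$ is cyclic. Hence its degree zero part is one--dimensional and generates it. Let a homogeneous $\delta\in R^\chi$ represent the generator. Multiplication by $\delta$ preserves the sectors, so $M'_g=\delta M_g+\fn M'_g$ for all $g$. The graded Nakayama lemma gives $M'_g=\delta M_g$, and (W) follows from Proposition~\ref{prop: W}.
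\end{proof}

\begin{corollary}
Suppose that $G$ has no reflections of order greater than two, and that $f$ either lies in $\fn^2$ or is homogeneous of degree greater than $2q(q+N)$. Then $\HH^*(f,G)$ is a Frobenius algebra if and only if $\det g=\pm1$ for all $g\in G$.
\end{corollary}
\begin{proof}
For such groups (W) means that $\chi=1$.
\end{proof}

The space $\fn/\fn^2$ is the cotangent space of $V/G$ at the origin. Theorem~\ref{theorem: main} settles the case in which the differential of $f$ vanishes there. In general this differential is all that matters.

\begin{theorem}\label{theorem: cotangent}
For every finite $G\subset\GL(N,\CC)$ there is a Zariski open subset $U_G\subseteq\fn/\fn^2$, possibly empty, with the following property. If the only critical point of $f\in\fn$ is the origin, then $\HH^*(f,G)$ is Frobenius if and only if the class of $f$ lies in $U_G$.
\end{theorem}
\begin{proof}
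Consider the finite--dimensional $G$--module $B=\bigoplus_g(\CC[\Fix(g)]/\fn\,\CC[\Fix(g)])\xi_g$. Fix a basis of $B$ given by expressions $\phi\xi_g$ with $\phi\in R$. For $c\in\CC^\ell$ define a bilinear operation on this basis, and a map $j_c\colon B^{\oplus N}\to B$, by
\[
 \phi\xi_g*_c\psi\xi_h=\phi\psi\,\Sigma_{g,h}(\bx;c)\,\xi_{gh},\qquad
 j_c(b_1,\dots,b_N)=\sum_{i,k}c_k\,(\p_ip_k)\,b_i .
\]
Let $f\equiv\sum_kc_kp_k$ modulo $\fn^2$. By Propositions~\ref{prop: sectors} and~\ref{prop: chain rule}, the algebra $\A/\fn\A$ is the cokernel of $j_c$ with the product induced by $*_c$. The ideal $\fn$ acts nilpotently on $\A$, so $\A^\chi$ is cyclic if and only if $\A^\chi/\fn\A^\chi$ is cyclic. This means that for some $\delta\in B^\chi$ the map
\[
 B^G\oplus B^{\oplus N}\to B^\chi,\qquad (a,b)\mapsto\sum_{h\in G}\chi(h)^{-1}h\big(a*_c\delta+j_c(b)\big)
\]
is surjective. For each $\delta$ this is a Zariski open condition on $c$. Let $U_G$ be the union of these open sets.
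\end{proof}

\section{Reflection groups}

We use the notation of Shephard and Todd (see \cite{LT}). For $r=pm$, the group $G(r,p,N)$ consists of the monomial matrices whose nonzero entries lie in the group $\mu_r$ of $r$--th roots of unity and have product in $\mu_m$.

A monomial matrix decomposes into cycles, and we count the cycles of length one too. As in \cite{BI}, a cycle is \emph{special} if the product of its nonzero entries is $1$. The fixed locus has one coordinate for each special cycle, and the variables of the other cycles vanish on it.

\begin{theorem}\label{theorem: reflection}
An irreducible complex reflection group fails {\rm(W)} exactly in the following cases.
\begin{description}
\item[(a)] It is $G_4$, $G_{25}$, $G_{26}$ or $G_{32}$.
\item[(b)] It is $G(r,p,N)$ with $m\ge3$, and some odd number $l\le N$ does not divide $p$.
\item[(c)] It is $G(r,p,N)$ with $m\ge4$ a power of two, and the largest power of two dividing $r$ is at most $N$.
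\end{description}
\end{theorem}
\begin{proof}
For a reflection group the semi--invariants of any character form a free $R^G$--module of rank one \cite{St}. Together with Lemma~\ref{lemma: gcd} this gives (W1). So (W) holds if all reflections have order two, and we consider the other groups.

{\bf Case 1: exceptional groups.} We use three facts from the tables in \cite{LT}. The exceptional groups with a reflection of order greater than two are $G_{25}$, $G_{26}$, $G_{32}$ and some groups of rank two. Among the latter, all except $G_4$ have a centre of order greater than two. Each group in (a) contains $G_4\cong\SL(2,\mathbb F_3)$ as the pointwise stabilizer of a subspace of codimension two.

In rank two a visible $g\ne\id$ has determinant one, so $\Fix(g)=0$ and the centre lies in $\SL(2,\CC)$. If the centre has order greater than two, then only the identity is visible and (W) holds.

An element $g$ of order four in $G_4$ lies in the commutator subgroup and generates its centralizer in $G_4$. So it is visible in each group of (a). Its fixed locus is the subspace of codimension two, which lies in a mirror with $e_H=3$. Thus (W2) fails.

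{\bf Case 2: $G(r,p,N)$ with $m\ge3$.} The mirrors with $e_H>2$ are the coordinate hyperplanes, and they have $e_H=m$. So (W2) says that all cycles of a visible element are special.

First let $g$ have only special cycles. After conjugation in $G(r,1,N)$ it is a permutation. The elements of $Z(g)$ that are trivial on $\Fix(g)$ are the products of powers of its cycles. So $g$ is visible if and only if all cycles have odd length. Assume this. The hyperplanes $L$ that matter in (W3) are given by the vanishing of the variables of one cycle, say of length $l$. The group $Z(g,L)$ is generated by the cycles of $g$ and by the scalars $t$ acting on the chosen cycle, where $t^r=t^{lm}=1$. Hence
\[
 \lambda=t,\qquad\det=t^l,\qquad e(g,L)=m\gcd(p,l),\qquad\sum_{H\supseteq L}(e_H-2)=l(m-2).
\]
If $l$ divides $p$, then $c(g,L)=l$ and the inequality in (W3) holds. Otherwise $e(g,L)\le lm/3\le l(m-2)$ and it fails. So (b) implies the failure of (W). From now on assume that every odd $l\le N$ divides $p$. Then (W) is equivalent to (W2).

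Let $r_m$ be the largest divisor of $r$ all of whose prime factors divide $m$. Suppose that a visible $g$ has a non--special cycle of length $l$. A scalar $t\in\mu_r$ acting on this cycle, with $t^l\in\mu_m$, lies in $Z(g)$ and is trivial on $\Fix(g)$. So $t^l=1$. This means that $r/\gcd(r,l)$ is prime to $m$, that is, $r_m$ divides $l$. In particular $r_m\le N$. If an odd prime divided $m$, its full power in $r$ would be at most $N$ and so would divide $p$, contrary to $r=pm$. Thus (c) holds.

Conversely, assume (c), and let $g$ be a cycle of the even length $l=r_m$ with product of entries $-1$. Then $\det g=1$. An element of $Z(g)$ that is trivial on $\Fix(g)$ is a power of $g$ times a scalar $t\in\mu_r$ acting on the cycle, with $t^l\in\mu_m$. The order of $t^l$ is odd, so $t^l=1$. Hence $g$ is visible and (W2) fails.
\end{proof}

\section{Fermat type polynomials}\label{section: Fermat}

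Let $f=x_1^n+\dots+x_N^n$ and $G\subseteq G_f$. The order of $G$ may grow like a power of $n$, and then the necessity part of Theorem~\ref{theorem: main} need not apply. The next result has no restriction on the order.

\begin{theorem}\label{theorem: Fermat}
For every $N$ there is $n_0(N)$ with the following property. Let $n\ge n_0(N)$, and let $G\subseteq G_f$ satisfy one of the conditions
\begin{description}
\item[(a)] $G^d\subseteq\SL(N,\CC)$,
\item[(b)] $G=G^s\ltimes G^d$ and $G^d$ contains no reflections.
\end{description}
Then $\HH^*(f,G)$ is a Frobenius algebra if and only if $\det g=\pm1$ for all $g\in G$.
\end{theorem}

In case (b) with $n$ odd, the last condition is precisely the hypothesis $G^d\subseteq\SL(N,\CC)$ of \cite{BI}.

The ``if'' part follows from Proposition~\ref{prop: duality}. Suppose that the converse fails for some $N$. Then there is a sequence of pairs $(n,G)$ with $n\to\infty$, $\chi\ne1$ and $\A^\chi$ cyclic. We may assume that the same condition (a) or (b) holds throughout, and that the image $S\subseteq S_N$ of $G$ is constant. Below, ``bounded'' refers to this sequence, and $n$ is taken large enough.

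Write $\Gamma=G_f^d$ additively as $(\ZZ/n\ZZ)^N$, with standard basis $\eps_i$. Put $D=G^d$ and $C=D^\perp$. Thus $\bx^a$ is $D$--invariant if and only if $a\bmod n$ lies in $C$, and $|C|=|\Gamma/D|$. In both cases $D$ has no reflections, so each coordinate maps $C$ onto $\ZZ/n\ZZ$. For $I\subseteq\{1,\dots,N\}$, let $C_I$ consist of the elements of $C$ vanishing on $I$, and let $D_I$ consist of the elements of $D$ supported in $I$.

In the grading \eqref{eq: grading} the algebra $\A$ lives in degrees from $0$ to $Nn$, and it coincides with $R$ in degrees below $(n-2)/2$. So $\A^\chi$ has a homogeneous generator $\delta$. The map $a\mapsto a\cup\delta$ is injective on $\A^G$, because $\dim\A^G=\dim\A^\chi$. We shall contradict this with the help of two lemmas.

\begin{lemma}\label{lemma: monomial}
Up to a scalar, $\delta$ is a non--constant monomial $\bx^b$ of bounded degree.
\end{lemma}
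\begin{proof}
It is enough to find a monomial of bounded degree in $R^\chi$. Indeed, such a monomial is a multiple of $\delta$ in the range of degrees where $\A=R$. So $\delta$ is a monomial, and it is not constant as $\chi\ne1$.

Put $\pi=x_1\cdots x_N$. The character of $\pi^2$ is $\chi^{-1}$. In case (a) the character $\chi$ factors through $S$, so $\pi^{2\cdot N!-2}\in R^\chi$.

Assume (b). It suffices to bound $\deg\delta$. For then $\pi^2\delta$ is an invariant polynomial, and if $\mu$ is one of its monomials, $\pi^{-2}\prod_{\sigma\in S}\sigma(\mu)$ is as required.

Let $E\subseteq\A^\chi$ be the part lying in the sectors of those $g$ all of whose cycles are special. The other sectors are killed by $\pi$. Therefore
\[
 T(z):=(\pi^2z)\cup\delta=\pi^2(z\cup\delta)
\]
defines an operator on $E$, of degree $2N+\deg\delta$. Since $\pi^2z\in\A^G$, the kernel of $T$ is the kernel of $\pi^2$ on $E$. Let $\kappa$ be its dimension. We have $T^k=0$ for $k\deg T>Nn$, so
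\begin{equation}\label{eq: count}
 \dim E\le\kappa\,(1+Nn/\deg T).
\end{equation}
At least $(1-N/n)|C|$ elements of $C$ have no coordinate equal to $-1$. They give nonzero $D$--invariant monomials in $\Jac(f)$, whose sums over the $S$--orbits are $G$--invariant. Thus
\[
 \dim E\ge\dim\Jac(f)^\chi=\dim\Jac(f)^G\ge(1-N/n)\,|C|/N!.
\]
In view of \eqref{eq: count} it remains to show that $\kappa=O(|C|/n)$.

Fix $\sigma\in S$. If $g=\sigma\cdot t$ with $t\in D$ has only special cycles, then $t$ is killed by the norm map of $\langle\sigma\rangle$. Conjugation by $D$ changes $t$ by an arbitrary element of $(\sigma-1)D$. The quotient of the kernel of the norm by $(\sigma-1)D$ is killed by the order of $\sigma$ and has at most $N$ generators. So such $g$ form a bounded number of $D$--conjugacy classes. It is therefore enough to count, in one sector $\A_g$, the monomials that are killed by $\pi^2$ and have character $\chi$ under the subgroup $D^\sigma$ of $\sigma$--fixed elements.

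The algebra $\Jac(f^g)$ has one variable $y_\gamma$ for each cycle $\gamma$, with the relations $y_\gamma^{n-1}=0$. Its nonzero monomials have distinct characters under $\Gamma^\sigma=\prod_\gamma\Gamma_\gamma$, where $\Gamma_\gamma$ is the group of scalars on $\gamma$. A monomial killed by $\pi^2$ has, for some $\gamma$, one of the $2N$ largest exponents at $y_\gamma$. Fix $\gamma$ and this exponent. The number of monomials in question is then at most
\[
 [\Gamma^\sigma:D^\sigma+\Gamma_\gamma]=|Q|/|Q_\gamma|,
\]
where $Q$ and $Q_\gamma$ are the images of $\Gamma^\sigma$ and $\Gamma_\gamma$ in $\Gamma/D$. Let $\gamma$ have length $l$ and contain the index $i$. The image $Q_i$ of $\langle\eps_i\rangle$ is cyclic of order $n$. For $u\in Q\cap Q_i$ we have $lu=u+\sigma u+\dots+\sigma^{l-1}u\in Q_\gamma$. Hence $|Q\cap Q_i|\le l|Q_\gamma|$, and
\[
 |C|\ge|Q+Q_i|\ge\frac{n\,|Q|}{l\,|Q_\gamma|}.
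\]
So $|Q|/|Q_\gamma|\le N|C|/n$, as needed.
\end{proof}

\begin{lemma}\label{lemma: pair}
After passing to a subsequence, there are $g\in D$ and $c\in C$ with complementary supports such that the pair $(g,c)$ has trivial stabilizer in $S$.
\end{lemma}
\begin{proof}
Consider the groups $\{c_i-c_j\mid c\in C\}$, the coordinate projections of $C_I$ and $D_I$, and the groups $(\sigma-1)(D_I\times C_I)$, for all $i,j,I$ and $\sigma\in S$. We may assume that the order of each of them is either bounded or tends to infinity. Let a fixed integer $k>0$ kill all the bounded ones.

Let $I_0$ be the set of those $i$ for which $\{c_i-c_j\mid c\in C\}$ is bounded for some $j\ne i$. Let $I\supseteq I_0$ be the set of those $i$ for which the $i$--th projection of $C_{I_0}$ is bounded.

For $i\in I_0$ and the corresponding $j$ we have $k(\eps_i-\eps_j)\in D_I$. For $i\in I\setminus I_0$ we have $k\eps_i\in(C_{I_0})^\perp=D+(\ZZ/n\ZZ)^{I_0}$. So the $i$--th projection of $D_I$ contains $k$, and is unbounded, for every $i\in I$. Since $kC_{I_0}\subseteq C_I$, the $i$--th projection of $C_I$ is unbounded for every $i\notin I$.

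Suppose that $(\sigma-1)(D_I\times C_I)$ is bounded. Then $k^2(\sigma-1)(\eps_i-\eps_j)=0$ for the pairs $i,j$ above. As $n$ is large, $\sigma$ fixes $I_0$ pointwise. Hence $(\sigma-1)C\subseteq C_{I_0}$ and $k^2(\sigma-1)^2C=0$. The equality $\sigma^{N!}=1$ shows that $N!\,(\sigma-1)$ is a multiple of $(\sigma-1)^2$ in $\ZZ[\sigma]$. So $k^2N!\,(\sigma-1)C=0$, and every index moved by $\sigma$ lies in $I_0$. Therefore $\sigma=\id$.

We conclude that each of the conditions $g_i=0$ with $i\in I$, $c_i=0$ with $i\notin I$, and $\sigma(g,c)=(g,c)$ with $\sigma\ne\id$ defines a subgroup of $D_I\times C_I$ whose index tends to infinity. A bounded number of such subgroups cannot cover the group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: Fermat}]
Let $\delta=\bx^b$ be as in Lemma~\ref{lemma: monomial}. As $\delta$ is a semi--invariant, its annihilator in $\A$ is $G$--stable. To get a contradiction it suffices to find $z\in\A$ with $\delta z=0$ and $\sum_{h\in G}h(z)\ne0$.

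{\bf Case (a).} Take $(g,c)$ from Lemma~\ref{lemma: pair}. Represent the nonzero $c_i$ by integers in $[1,n-1]$ and put
\[
 z_0=\prod_{c_i\ne0}x_i^{c_i-1}\cdot\xi_g\ne0 .
\]
The group $D$ acts on $z_0$ as on $\bx^c/(x_1\cdots x_N)$, that is, trivially. It also fixes $\delta$. Let $z$ be the last nonzero element among $z_0,\delta z_0,\delta^2z_0,\dots$. An element $h\in G\setminus D$ moves the pair $(g,c)$, so it takes $z_0$ to a multiple of a different basis monomial of $\A$. It only rescales $\delta$, so the same is true for $z$. Hence $z$ occurs in $\sum_hh(z)$ with coefficient $|D|$.

{\bf Case (b).} Renumber the variables so that $b_1>0$. The vector $w=b+(2,\dots,2)$ lies in $C$. Its entries are bounded, with $w_j\ge2$ and $w_1\ge3$. Consider the coset $\{c\in C\mid c_1=1\}$ of $C_{\{1\}}$, and fix $j$. Suppose that some $c$ in this coset has $c_j=w_j-1$. Then $w-w_1c$ lies in $C_{\{1\}}$, and its $j$--th coordinate is the class of the bounded negative integer $w_j-w_1(w_j-1)$. So the $j$--th projection of $C_{\{1\}}$ has bounded index in $\ZZ/n\ZZ$. Consequently the equality $c_j=w_j-1$ holds for a proportion $O(1/n)$ of the coset.

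We can therefore choose $c$ in the coset with $c_j\ne w_j-1$ for all $j$. Then $c-w\in C$ is represented by a vector $a\in[0,n-2]^N$ with $a_1=n-1-b_1$. The monomial $z=\bx^a$ is nonzero in $\Jac(f)$, is $D$--invariant and is killed by $\delta$. Since $G=G^s\ltimes D$, the sum $\sum_hh(z)$ is a combination of basis monomials with positive coefficients, so it is nonzero.
\end{proof}

\section{Examples}\label{section: examples}

In all examples $f=x_1^n+\dots+x_N^n$, $\pi=x_1\cdots x_N$, and $\zeta$ is a primitive cube root of unity. To a monomial in the sector of a diagonal $g$ we attach its exponent vector $a$ modulo $n$, setting $a_i=-1$ on the support of $g$. No other entry of $a$ equals $-1$. The monomial is $G^d$--invariant if and only if $a\in C$.

\subsection{Example 1}\label{ex1}
Let $N=3$, let $3$ divide $n$, and let $G$ be generated by
\[
 u(v_1,v_2,v_3)=(v_2,v_3,\zeta v_1).
\]
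Then $u^3=\zeta\cdot\id$, so $G^d\subset\SL(3,\CC)$, while $\det u=\zeta$. All non--trivial elements have zero fixed locus, so the twisted sectors have degree $3(n-2)/2$.

The module $R^\chi$ vanishes in degrees below three. The group $G/G^d$ permutes the cubic monomials other than $\pi$, up to scalars, in three free orbits, and $\pi\in R^\chi$. So for $n\ge6$ the lowest component of $\A^\chi$ is four--dimensional, and $\HH^*(f,G)$ is not Frobenius. Thus the hypothesis $G^d\subseteq\SL(N,\CC)$ by itself does not suffice.

For $n=3$ we have $\Jac(f)^G=\CC$, and $G$ acts on every twisted sector by $\det$. So $\HH^*(f,G)=\CC$ is Frobenius although (W) fails. Hence the assumptions on $f$ in parts (3) and (4) of Theorem~\ref{theorem: main}, and on $n$ in Theorem~\ref{theorem: Fermat}, cannot be dropped.

\subsection{Example 2}
Let $m\ge3$ be odd, let $p$ be divisible by all odd numbers up to $N$, and let $n=pm$. For $G=G(n,p,N)$ the determinant has order $m$ on $G^d$, and the form $\Res(a\cup b)$ vanishes on $\A^G$. By Theorems~\ref{theorem: main} and~\ref{theorem: reflection}, the algebra $\HH^*(f,G)$ is Frobenius with the form $\Res(\pi^{m-2}a\cup b)$.

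For $G(9,3,3)$ a basis consists of $1,\pi^3,\pi^6$ and three elements of degree nine. The latter come from the three conjugacy classes of special cycles of length three.

\subsection{Example 3}
The diagonal reflections cannot be allowed in Theorem~\ref{theorem: Fermat}(b), even those of order two. Let $N=3$, let $4$ divide $n$, and let $G$ be the diagonal group for which $C$ is generated by $(2,1,1+n/2)$. Its only reflection is $\mathrm{diag}(-1,1,1)$. We have $\chi\ne1$, because $(2,2,2)\notin C$.

The vector $t\cdot(2,1,1+n/2)$ has an entry $-1$ only for $t=-1$ and $t=n/2-1$. There is then exactly one such entry, the second or the third. So no twisted sector contributes. These two values of $t$ are also the only ones for which the first entry is $-2$. Hence every invariant monomial of $\Jac(f)$ divides the invariant monomial $x_1^{n-4}x_2^{n-2}x_3^{n-2}$, and $\HH^*(f,G)$ is Frobenius.

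\subsection{Example 4}
The splitting cannot be omitted from Theorem~\ref{theorem: Fermat}(b) either. Let $N=4$ and $n=3k$ with $k>1$ prime to $6$. Let $G$ be generated by
\[
 G^d=\{\mathrm{diag}(\lambda^2,t_2,t_3,t_4)\mid\lambda\in\mu_k,\ t_i\in\mu_n,\ t_2t_3t_4=\lambda^{-3}\}
\]
and $u(v_1,v_2,v_3,v_4)=(\zeta v_1,v_3,v_4,v_2)$. This group has no reflections, and $\chi\ne1$. The group $C$ is given by $a_2=a_3=a_4$ and $2a_1\equiv3a_2\bmod k$. The monomial $x_1\pi^2$ is invariant, so $x_1\in R^\chi$. We check that multiplication by $x_1$ is injective on $\A^G$.

A non--diagonal element acts non--trivially on the first coordinate. If its determinant is one, its fixed locus is therefore zero. It commutes with $\mathrm{diag}(\lambda^2,\lambda^{-1},\lambda^{-1},\lambda^{-1})$, whose determinant is $\lambda^{-1}$. So no such element is visible.

In a diagonal sector, a $G^d$--invariant monomial killed by $x_1$ has $a_1\in\{-1,-2\}$, which forces $a_2\ne-1$. As there are no reflections, the monomial lies in the identity sector and has $a_1=-2$. It is then an eigenvector of $u$ with eigenvalue different from $1$. So $x_1$ kills no nonzero invariant.

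Hence $\A^\chi=x_1\A^G$ by the equality of dimensions, and $\HH^*(f,G)$ is Frobenius.

\end{document}
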